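\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{nonexample}[definition]{Non-example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\pb}{\mathsf{p}\beta}
\newcommand{\qb}{\mathsf{q}\beta}
\newcommand{\id}{\mathrm{id}}
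\newcommand{\idd}{\mathrm{idd}}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\CommSq}{\mathrm{CommSq}}
\newcommand{\defeq}{\mathrel{\vcentcolon\equiv}}
\newcommand{\tr}{\mathbin{\downarrow}}
\newcommand{\pre}{\mathbin{\triangleleft}}
\newcommand{\post}{\mathbin{\triangleright}}
\newcommand{\sq}{\mathbin{\square}}
\newcommand{\ext}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\pil}{\pi^{\mathrm{l}}}
\newcommand{\pir}{\pi^{\mathrm{r}}}

\title{Sharp Coherence Conditions for Internal Models\\ of Homotopical Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A wild category with families (cwf) is an internal model of dependent type theory on which no truncation is imposed.
Chen proved that, under seven coherence conditions, substitution in types is a choice of pullbacks, and that this choice is split when the category of contexts is set-level or univalent.
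We determine what this theorem requires.
Six of the seven conditions can be removed, and the remaining one, the pentagon for types, need only hold after transport of terms.
A wild cwf with this weak pentagon is split exactly when its extended contexts are preunivalent.
If the category of contexts has pentagon coherators, the weak pentagon is also necessary for functoriality.
Without it a display map may fail to have a pullback, even if the other six conditions hold and the contexts form a univalent 1-category.
We then prove a converse, recovering 2-coherent wild cwfs from their comprehension structures, and deduce that the container model is split 2-coherent, with or without truncation.
Finally, we show that in the simplicial model some 2-coherent wild cwf is not equivalent to any split one.
\end{abstract}

\section{Introduction}

\subsection{Comprehension in internal type theory}

Categorical semantics interprets substitution in types by pullback.
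When the semantics is itself developed in a type theory whose equalities carry information, one has to ask
\begin{center}
\emph{How coherent must a model be for substitution to be a functorial choice of pullbacks?}
\end{center}
For models built from sets the question does not arise.
Dybjer's \emph{categories with families} (\emph{cwfs})~\cite{Dyb96} are then interchangeable with categories with attributes, and so with full split comprehension categories~\cite{Jac93,Hof97}.
Ahrens, Lumsdaine and Voevodsky~\cite{ALV18} carry out such comparisons in univalent foundations.

Recent work allows the types of a model to form something other than a set.
Van der Weide~\cite{Wei25} uses univalent comprehension categories, and obtains one from every univalent category with finite limits.
Altenkirch, Kaposi and Xie~\cite{AKX26} study cwfs with groupoids of types, and Najmaei and van der Weide~\cite{NW26} extract set-level cwfs from comprehension categories with a universe.
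In each of these notions the substitutions still form sets, which excludes the standard model given by a universe.

\subsection{Wild models}

Dropping truncation altogether gives the \emph{wild} cwfs considered by Kraus~\cite{Kra21}.
The strongest result we know about their comprehension structure is due to Chen~\cite{Che25}.
He calls a wild cwf \emph{2-coherent} if it satisfies seven conditions: a triangle and a pentagon for composition, two triangles and a pentagon for substitution in types, and two coherences for context extension.
He shows that the substitution squares of a 2-coherent wild cwf are pullbacks~\cite[Theorem 6.1.2]{Che25}, and that they are \emph{split} if the category of contexts is set-level or univalent~\cite[Theorem 6.2.7]{Che25}.
He also conjectures that the container model of Altenkirch and Kaposi~\cite{AK21} is 2-coherent, referring to work announced by Damato and Altenkirch~\cite{DA24}.

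These results give sufficient conditions, and pass only from cwfs to comprehension.
Whether a coherence is necessary is a separate matter.
For wild adjunctions, for instance, Hart~\cite{Har26} shows that a left adjoint need not preserve colimits, but also that his sufficient condition for it to do so is not necessary.

\subsection{Contributions}

Say that a wild cwf has \emph{weak type pentagonators} if the two sides of the pentagon for types induce the same transport of terms.
Our main result (Theorem~\ref{thm:main}) compares the following two conditions on a wild cwf:
\begin{enumerate}[(a)]
\item it has weak type pentagonators, and for every extended context $Y$ the map from equalities $X=Y$ to morphisms $X\to Y$ is an embedding;
\item it is split, and its substitution squares compose along the given equalities $A[\sigma\tau]=A[\sigma][\tau]$.
\end{enumerate}
We show that (a) implies (b) with no further assumption, and that (b) implies (a) whenever the category of contexts has pentagon coherators.
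In particular, Chen's theorem needs only one of his seven conditions in the univalent case, and none in the set-level case.
The proofs rest on a small calculus of lifts (Sections~\ref{sec:lifts} and~\ref{sec:cwfs}).

In Section~\ref{sec:converse} we supply the other direction of the comparison between cwfs and comprehension structures, for arbitrary hom-types.
It follows that every univalent 2-coherent wild category with a terminal object and pullbacks carries a split 2-coherent cwf.
This proves the container conjecture, and extends it to containers of arbitrary types.
For containers of sets we claim no priority over~\cite{DA24}.

Section~\ref{sec:sharp} refutes three natural strengthenings.
The type pentagon cannot simply be omitted, even if one is free to choose other pullbacks.
A 2-coherent wild cwf need not be split, even up to equivalence.
And the passage to comprehension structures, which is an equivalence of types when substitutions form sets, is not one in general.

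\subsection{Assumptions and conventions}

\paragraph{Logical setting.}
We work in intensional Martin-L\"of type theory with function extensionality and $\eta$ for $\Pi$-types, and use the basic results of~\cite{UF13} freely.
Univalence of universes is assumed only where stated.
The examples of Sections~\ref{sec:containers} and~\ref{sec:sharp} are built in homotopy type theory with $\eta$ for $\Sigma$-types, except for Example~\ref{ex:trivial} and Proposition~\ref{prop:uip}, which need no extra assumptions.
Theorem~\ref{thm:sphere} is a statement of classical mathematics about the simplicial model.

\paragraph{Transport.}
We write $a\tr e$ for the transport of $a$ along $e$, and concatenate equalities in diagrammatic order.
We silently use the groupoid laws, the equation $(a\tr e)\tr e'=a\tr(e\cdot e')$, and the fact that fiberwise maps commute with transport.

\section{Lifts and Pullbacks in Wild Categories}\label{sec:lifts}

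\subsection{Wild categories}

We follow~\cite[\S2]{Che25}, but write composition as juxtaposition.

\begin{definition}[Wild categories]
A \emph{wild category} $\C$ has a type $\C_0$ of objects, types $\C(X,Y)$ of morphisms, identities, composites, and equalities
\[ \alpha_{f,g,h}:(fg)h=f(gh),\qquad \lambda_f:\id\,f=f,\qquad \rho_f:f\,\id=f. \]
The actions of composition on equalities are written $f*\gamma$ and $\gamma*f$.
We say that $\C$ has \emph{pentagonators}, respectively \emph{triangle coherators}, if it comes with equalities
\[ (\alpha_{f,g,h}*k)\cdot\alpha_{f,gh,k}\cdot(f*\alpha_{g,h,k})=\alpha_{fg,h,k}\cdot\alpha_{f,g,hk},
\quad\text{respectively}\quad
\alpha_{f,\id,g}\cdot(f*\lambda_g)=\rho_f*g. \]
It is \emph{2-coherent} if it has both.
\end{definition}

By Kelly's argument~\cite{Kel64} (see \cite[Proposition 2.2.6]{Che25}), a 2-coherent wild category also satisfies
\begin{equation}\label{eq:kelly}
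\alpha_{\id,f,g}\cdot\lambda_{fg}=\lambda_f*g,\qquad
\alpha_{f,g,\id}\cdot(f*\rho_g)=\rho_{fg},\qquad
\lambda_{\id}=\rho_{\id}.
\end{equation}

An object is \emph{terminal} if all hom-types into it are contractible.
Let $\idd:(X=Y)\to\C(X,Y)$ be the map sending $\refl$ to $\id$.
We call $\C$ \emph{univalent} if $\idd$ is an equivalence onto the subtype of biinvertible morphisms, and \emph{set-level} if $\C_0$ and all hom-types are sets.
We write $\C/Y\defeq\sum_{X:\C_0}\C(X,Y)$.

The next definition is an objectwise, wild form of the preunivalent categories of the agda-unimath library~\cite{Uni}.

\begin{definition}[Preunivalent objects]
An object $Y$ is \emph{preunivalent} if $\idd:(X=Y)\to\C(X,Y)$ is an embedding for every $X$.
\end{definition}

\begin{lemma}[Preunivalence via slices]\label{lem:preuniv}
An object $Y$ is preunivalent if and only if the loop space of $\C/Y$ at $(Y,\id)$ is contractible.
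\end{lemma}
\begin{proof}
A fiberwise map is an embedding if and only if its total map is.
The total map of $\idd$ has contractible domain and value $(Y,\id)$.
It is therefore an embedding if and only if $(Y,\id)=(Y,\id)$ is contractible.
\end{proof}

All objects of univalent categories and of set-level categories are preunivalent.

\subsection{Lifts and squares}

\begin{definition}[Lifts]
For $y:\C(Y,\Delta)$ and $\sigma:\C(\Gamma,\Delta)$, the type of \emph{lifts} of $\sigma$ through $y$ is
\[ L_y(\sigma)\defeq\textstyle\sum_{m:\C(\Gamma,Y)}(\sigma=ym). \]
We single out the lifts $\overline m\defeq(m,\refl):L_y(ym)$ and $1_y\defeq(\id,\rho^{-1}):L_y(y)$.
\end{definition}

An equality $(m,\gamma)=(m',\gamma')$ of lifts amounts to an equality $\epsilon:m=m'$ together with a proof of $\gamma\cdot(y*\epsilon)=\gamma'$.
Transport along $\delta:\sigma=\sigma'$ is given by $(m,\gamma)\tr\delta=(m,\delta^{-1}\cdot\gamma)$.
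By path induction, a statement about all $\sigma$ and all $\ell:L_y(\sigma)$ need only be proved for $\ell\equiv\overline m$.
We call this \emph{lift induction}.

\begin{definition}[Squares and their operations]\label{def:ops}
A \emph{square} from $x:\C(X,\Gamma)$ to $y:\C(Y,\Delta)$ over $\sigma$ is a lift $S\equiv(j,\mathfrak s):L_y(\sigma x)$, drawn as
\[\begin{tikzcd}
X \ar[r,"j"]\ar[d,"x"'] & Y\ar[d,"y"]\\
\Gamma\ar[r,"\sigma"']\ar[ur,Rightarrow,"\mathfrak s"'] & \Delta.
\end{tikzcd}\]
We define \emph{restriction} of lifts along a morphism $k$, the \emph{action} of $S$ on lifts, and \emph{pasting} with $S$ by
\begin{align*}
{-}\pre k&:L_y(\sigma)\to L_y(\sigma k), & (m,\gamma)\pre k&\defeq(mk,\ (\gamma*k)\cdot\alpha),\\
S\post{-}&:L_x(\tau)\to L_y(\sigma\tau), & S\post(m,\gamma)&\defeq(S\pre m)\tr\big(\alpha\cdot(\sigma*\gamma^{-1})\big),\\
{-}\mid S&:L_x(\tau w)\to L_y((\sigma\tau)w), & Q\mid S&\defeq(S\post Q)\tr\alpha^{-1}.
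\end{align*}
The \emph{identity square} on $y$ is $\fI_y\defeq1_y\tr\lambda^{-1}:L_y(\id\,y)$.
\end{definition}

If $Q\equiv(i,\mathfrak q)$, then unfolding gives
\[ Q\mid S=\big(ji,\ \alpha\cdot(\sigma*\mathfrak q)\cdot\alpha^{-1}\cdot(\mathfrak s*i)\cdot\alpha\big),
\qquad \fI_y=(\id,\lambda\cdot\rho^{-1}). \]
These are the horizontal pasting and identity squares of~\cite[\S3]{Che25}.
By induction on $\delta$,
\begin{equation}\label{eq:transp}
(\ell\tr\delta)\pre k=(\ell\pre k)\tr(\delta*k),\qquad
S\post(\ell\tr\delta)=(S\post\ell)\tr(\sigma*\delta).
\end{equation}

\begin{definition}[Pullbacks, {\cite[Definition 3.2.1]{Che25}}]
Put
\[ \CommSq_{\sigma,y}(Z)\defeq\textstyle\sum_{\tau:\C(Z,\Gamma)}L_y(\sigma\tau),\qquad
\CommSq(\sigma,y)\defeq\sum_{Z:\C_0}\CommSq_{\sigma,y}(Z). \]
A square $S\equiv(j,\mathfrak s)$ as above is a \emph{pullback} if, for every $Z$, the map $\C(Z,X)\to\CommSq_{\sigma,y}(Z)$ sending $m$ to
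$S\sq m\defeq(xm,\ jm,\ \alpha^{-1}\cdot(\mathfrak s*m)\cdot\alpha)$
is an equivalence.
\end{definition}

\begin{lemma}[Pullbacks via lifts]\label{lem:pb}
In any wild category, $S$ is a pullback if and only if $S\post{-}:L_x(\tau)\to L_y(\sigma\tau)$ is an equivalence for every $\tau$.
\end{lemma}
\begin{proof}
We have $S\sq m=(xm,S\post\overline m)$.
So $S\sq{-}$ is the equivalence $m\mapsto(xm,\overline m)$ followed by the total map of $S\post{-}$.
\end{proof}

\subsection{The calculus of lifts}

\begin{lemma}[Associativity]\label{lem:assoc}
Suppose that $\C$ has pentagonators.
For squares $S:L_y(\sigma x)$, $Q:L_x(\tau w)$ and $R:L_w(\kappa v)$, and lifts $\ell$ of suitable type,
\begin{enumerate}[(a)]
\item $((\ell\pre k)\pre k')\tr\alpha=\ell\pre(kk')$,
\item $((S\post\ell)\pre k)\tr\alpha=S\post(\ell\pre k)$,
\item $((Q\mid S)\post\ell)\tr\alpha=S\post(Q\post\ell)$,
\item $(R\mid(Q\mid S))\tr(\alpha*v)=(R\mid Q)\mid S$.
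\end{enumerate}
\end{lemma}
\begin{proof}
By lift induction, take $\ell\equiv\overline m$.
We use \eqref{eq:transp} throughout.

In (a), with $\overline m:L_y(ym)$, the two sides are
\[ \big((mk)k',\ \alpha_{ym,k,k'}^{-1}\cdot(\alpha_{y,m,k}*k')\cdot\alpha_{y,mk,k'}\big)
\quad\text{and}\quad \big(m(kk'),\ \alpha_{y,m,kk'}\big). \]
They are identified by $\alpha_{m,k,k'}$ and the pentagon at $(y,m,k,k')$.

In (b), by (a), the two sides are the transports of $(S\pre m)\pre k$ along
\[ (\alpha_{\sigma,x,m}*k)\cdot\alpha_{\sigma,xm,k}
\quad\text{and}\quad
\alpha_{\sigma x,m,k}\cdot\alpha_{\sigma,x,mk}\cdot(\sigma*\alpha_{x,m,k}^{-1}). \]
In (c), by (b), they are the transports of $(S\post Q)\pre m$ along
\[ (\alpha_{\sigma,\tau,w}^{-1}*m)\cdot\alpha_{\sigma\tau,w,m}\cdot\alpha_{\sigma,\tau,wm}
\quad\text{and}\quad
\alpha_{\sigma,\tau w,m}\cdot(\sigma*\alpha_{\tau,w,m}). \]
In (d), by (c), they are the transports of $S\post(Q\post R)$ along
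\[ \alpha_{\sigma,\tau,\kappa v}^{-1}\cdot\alpha_{\sigma\tau,\kappa,v}^{-1}\cdot(\alpha_{\sigma,\tau,\kappa}*v)
\quad\text{and}\quad
(\sigma*\alpha_{\tau,\kappa,v}^{-1})\cdot\alpha_{\sigma,\tau\kappa,v}^{-1}. \]
These pairs agree by the pentagons at $(\sigma,x,m,k)$, $(\sigma,\tau,w,m)$ and $(\sigma,\tau,\kappa,v)$, respectively.
\end{proof}

\begin{lemma}[Units]\label{lem:units}
Suppose that $\C$ is 2-coherent.
For lifts $\ell$ through $y$ and squares $S:L_y(\sigma x)$,
\begin{enumerate}[(a)]
\item $(\ell\pre\id)\tr\rho=\ell$,
\item $1_y\pre m=\overline m$,
\item $S\post1_x=S$,
\item $(\fI_y\post\ell)\tr\lambda=\ell$,
\item $S\mid\fI_y=S\tr(\lambda_\sigma^{-1}*x)$ and $\fI_x\mid S=S\tr(\rho_\sigma^{-1}*x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\ell\equiv\overline m$, the left side of (a) is $(m\,\id,\rho_{ym}^{-1}\cdot\alpha)$.
It equals $\overline m$ by $\rho_m$ and \eqref{eq:kelly}.
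The left side of (b) is $(\id\,m,(\rho_y^{-1}*m)\cdot\alpha)$, which equals $\overline m$ by $\lambda_m$ and the triangle.
For (c), we have $S\post1_x=(S\pre\id)\tr(\alpha\cdot(\sigma*\rho_x))=S$ by \eqref{eq:kelly} and (a).
For $\ell\equiv\overline m$, the left side of (d) is $(1_y\pre m)\tr((\lambda_y^{-1}*m)\cdot\alpha\cdot\lambda_{ym})$, which is $\overline m$ by \eqref{eq:kelly} and (b).
Finally, (d) and (c) give
\[ S\mid\fI_y=S\tr(\lambda_{\sigma x}^{-1}\cdot\alpha^{-1}),\qquad
\fI_x\mid S=S\tr\big((\sigma*\lambda_x^{-1})\cdot\alpha^{-1}\big), \]
so (e) follows from \eqref{eq:kelly} and the triangle.
\end{proof}

\section{Wild Categories with Families}\label{sec:cwfs}

Apart from Definition~\ref{def:weak}, the definitions in this section are those of~\cite[\S\S4--5]{Che25}, in shorter notation.

\subsection{Types, terms and their coherences}

\begin{definition}[Wild presheaves of types]
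A \emph{wild presheaf} $\Ty$ on $\C$ consists of types $\Ty\,\Gamma$, elements $A[\sigma]:\Ty\,\Gamma$ for $A:\Ty\,\Delta$ and $\sigma:\C(\Gamma,\Delta)$, and equalities
\[ u_A:A[\id]=A,\qquad c_{A,\sigma,\tau}:A[\sigma\tau]=A[\sigma][\tau]. \]
We write $A[\delta]$ and $e[\sigma]$ for the actions of substitution on equalities $\delta$ of morphisms and $e$ of types.
The two sides of the \emph{type pentagon} are the equalities $A[(fg)h]=A[f][g][h]$ given by
\[ \pil_{f,g,h}\defeq c_{A,fg,h}\cdot c_{A,f,g}[h],\qquad
\pir_{f,g,h}\defeq A[\alpha]\cdot c_{A,f,gh}\cdot c_{A[f],g,h}. \]
\emph{Type pentagonators} are equalities $\pil=\pir$.
Left and right \emph{type triangulators} are equalities
\[ c_{A,\id,\sigma}\cdot u_A[\sigma]=A[\lambda_\sigma],\qquad c_{A,\sigma,\id}\cdot u_{A[\sigma]}=A[\rho_\sigma]. \]
\end{definition}

\begin{definition}[Wild cwfs]
Let $\C$ be a wild category with a terminal object and a wild presheaf $\Ty$.
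A \emph{cwf structure} on $(\C,\Ty)$ consists of the following.
\begin{itemize}
\item Types $\Tm\,A$ of \textbf{terms}, with $a[\sigma]:\Tm(A[\sigma])$ for $a:\Tm\,A$, and equalities
\[ u^{\mathsf t}:a[\id]=a\tr u^{-1},\qquad c^{\mathsf t}:a[\sigma\tau]=a[\sigma][\tau]\tr c^{-1}. \]
\item For each $A:\Ty\,\Delta$, an \textbf{extended context} $\Delta.A$, a \textbf{display map} $\p_A:\C(\Delta.A,\Delta)$ and a \textbf{generic term} $\q_A:\Tm(A[\p_A])$.
\item For $\sigma:\C(\Gamma,\Delta)$ and $a:\Tm(A[\sigma])$, an \textbf{extended substitution} $\ext{\sigma,a}:\C(\Gamma,\Delta.A)$, with equalities
\begin{align*}
\pb&:\p\ext{\sigma,a}=\sigma, & \qb&:\q[\ext{\sigma,a}]=a\tr(A[\pb]^{-1}\cdot c),\\
\eta&:\ext{\p,\q}=\id, & \nu&:\ext{\sigma,a}\tau=\ext{\sigma\tau,\ a[\tau]\tr c^{-1}}.
\end{align*}
\end{itemize}
All these data together form a \emph{wild cwf}, and $\C$ is its \emph{category of contexts}.
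It has \emph{coherators for context extension} if
\begin{equation}\label{eq:extcoh}
(\p*\eta)\cdot\rho_\p=\pb
\qquad\text{and}\qquad
(\p*\nu)\cdot\pb=\alpha^{-1}\cdot(\pb*\tau),
\end{equation}
where $\nu$ is taken at $\ext{\p,\q}\tau$.
It is \emph{2-coherent} if $\C$ is 2-coherent, $\Ty$ has both type triangulators and type pentagonators, and \eqref{eq:extcoh} holds.
\end{definition}

By induction on $e$, we have $(a\tr e)[\sigma]=a[\sigma]\tr e[\sigma]$.

\begin{definition}[Weak type pentagonators]\label{def:weak}
A wild cwf has \emph{weak type pentagonators} if $a\tr\pil_{f,g,h}=a\tr\pir_{f,g,h}$ for all $A$, $f$, $g$, $h$ and all $a:\Tm(A[(fg)h])$.
\end{definition}

Equivalently, transports along $(\pil)^{-1}$ and $(\pir)^{-1}$ agree on all terms of $A[f][g][h]$.
Type pentagonators clearly give weak ones.

\subsection{Terms as lifts}

From now on we write $L_A$ for $L_{\p_A}$.
The first lemma is a fiberwise form of~\cite[Lemma 4.3.1]{Che25}.

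\begin{lemma}[Lifts through display maps are terms]\label{lem:vartheta}
In any wild cwf, the map
\[ \vartheta:L_A(\sigma)\to\Tm(A[\sigma]),\qquad
\vartheta(m,\gamma)\defeq\q[m]\tr(c_{A,\p,m}^{-1}\cdot A[\gamma]^{-1}) \]
is an equivalence, with inverse $a\mapsto(\ext{\sigma,a},\pb^{-1})$.
Moreover $\vartheta(\ell\tr\delta)=\vartheta(\ell)\tr A[\delta]$.
\end{lemma}
\begin{proof}
The last claim holds by induction on $\delta$.
By $\qb$, the proposed inverse is a fiberwise section of $\vartheta$.
On total spaces, $\vartheta$ and this section become
\[ m\mapsto(\p m,\ \q[m]\tr c^{-1})\qquad\text{and}\qquad(\sigma,a)\mapsto\ext{\sigma,a}. \]
Now $\ext{\p m,\q[m]\tr c^{-1}}=\ext{\p,\q}m=m$ by $\nu$, $\eta$ and $\lambda$.
So the total map of $\vartheta$ is an equivalence, and hence so is $\vartheta$.
\end{proof}

\begin{definition}[Substitution squares]
For $\sigma:\C(\Gamma,\Delta)$ and $A:\Ty\,\Delta$, put
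\[ \sigma^A\defeq\ext{\sigma\p,\ \q\tr c_{A,\sigma,\p}^{-1}}:\C(\Gamma.A[\sigma],\Delta.A),
\qquad \fP_{\sigma,A}\defeq(\sigma^A,\pb^{-1}):L_A(\sigma\p_{A[\sigma]}). \]
\end{definition}

Thus $\vartheta(\fP_{\sigma,A})=\q\tr c^{-1}_{A,\sigma,\p}$.
We will also transport squares along equalities of types, in the family $B\mapsto L_A(\sigma\p_B)$.
For $e:A[\sigma]=B$, induction on $e$ gives
\begin{equation}\label{eq:thetaP}
\vartheta(\fP_{\sigma,A}\tr e)=\q_B\tr\big(e[\p_B]^{-1}\cdot c_{A,\sigma,\p_B}^{-1}\big).
\end{equation}

\begin{lemma}[Restriction and action on terms]\label{lem:key}
In a wild cwf with weak type pentagonators,
\begin{enumerate}[(a)]
\item $\vartheta(\ell\pre k)=\vartheta(\ell)[k]\tr c_{A,\sigma,k}^{-1}$ for all $\ell:L_A(\sigma)$,
\item $\vartheta(\fP_{\sigma,A}\post\ell)=\vartheta(\ell)\tr c_{A,\sigma,\tau}^{-1}$ for all $\ell:L_{A[\sigma]}(\tau)$.
\end{enumerate}
\end{lemma}
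\begin{proof}
Take $\ell\equiv\overline m$.
Since $\overline m\pre k=\overline{mk}\tr\alpha^{-1}$, the law $c^{\mathsf t}$ gives
\[ \vartheta(\overline m\pre k)=\q[mk]\tr\big(c_{A,\p,mk}^{-1}\cdot A[\alpha]^{-1}\big)=\q[m][k]\tr(\pir_{\p,m,k})^{-1}. \]
On the other hand,
\[ \vartheta(\overline m)[k]\tr c_{A,\p m,k}^{-1}
=\q[m][k]\tr\big(c_{A,\p,m}[k]^{-1}\cdot c_{A,\p m,k}^{-1}\big)=\q[m][k]\tr(\pil_{\p,m,k})^{-1}. \]
This proves (a).
For (b), let $\p$ and $\q$ be those of $A[\sigma]$.
Then
\begin{align*}
\vartheta(\fP_{\sigma,A}\post\overline m)
&=\vartheta(\fP_{\sigma,A}\pre m)\tr A[\alpha]\\
&=(\q\tr c_{A,\sigma,\p}^{-1})[m]\tr\big(c_{A,\sigma\p,m}^{-1}\cdot A[\alpha]\big) &&\text{(by (a))}\\
&=\q[m]\tr\big((\pil_{\sigma,\p,m})^{-1}\cdot A[\alpha]\big)\\
&=\q[m]\tr\big((\pir_{\sigma,\p,m})^{-1}\cdot A[\alpha]\big) &&\text{(weak pentagonator)}\\
&=\q[m]\tr\big(c_{A[\sigma],\p,m}^{-1}\cdot c_{A,\sigma,\p m}^{-1}\big),
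\end{align*}
and the last term is $\vartheta(\overline m)\tr c_{A,\sigma,\p m}^{-1}$.
\end{proof}

\section{Context Comprehension in Wild Cwfs}\label{sec:comprehension}

\subsection{Comprehension structures}

The following is a wild version of a category with attributes.

\begin{definition}[Comprehension structures]
A \emph{display structure} on a wild category $\C$ with a wild presheaf $\Ty$ consists of objects $\Gamma.A$, morphisms $\p_A:\C(\Gamma.A,\Gamma)$ and squares $\fP_{\sigma,A}:L_A(\sigma\p_{A[\sigma]})$.
It is
\begin{itemize}
\item \emph{cartesian} if every $\fP_{\sigma,A}$ is a pullback,
\item \emph{multiplicative} if $\fP_{\sigma\tau,A}\tr c_{A,\sigma,\tau}=\fP_{\tau,A[\sigma]}\mid\fP_{\sigma,A}$ for all $A$, $\sigma$, $\tau$,
\item \emph{unital} if $\fP_{\id,A}\tr u_A=\fI_{\p_A}$ for all $A$.
\end{itemize}
A \emph{comprehension structure} is a display structure with witnesses of all three conditions.
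We apply the three adjectives to a wild cwf by way of its substitution squares.
\end{definition}

\begin{lemma}[Coherence under transport of squares]\label{lem:squarescoh}
Given a multiplicative display structure on a wild category with pentagonators, we have
\[ \fP_{(fg)h,A}\tr\pil_{f,g,h}=\fP_{(fg)h,A}\tr\pir_{f,g,h}. \]
If the category is 2-coherent and the structure is also unital, then
\[ \fP_{\id\,\sigma,A}\tr(c\cdot u_A[\sigma])=\fP_{\id\,\sigma,A}\tr A[\lambda],\qquad
\fP_{\sigma\,\id,A}\tr(c\cdot u_{A[\sigma]})=\fP_{\sigma\,\id,A}\tr A[\rho]. \]
\end{lemma}
\begin{proof}
For $\delta:\sigma=\sigma'$ and $e:B=B'$, path induction gives
\begin{align*}
\fP_{\sigma,A}\tr A[\delta]&=\fP_{\sigma',A}\tr(\delta^{-1}*\p), &
(S\tr(\delta*\p))\tr e&=(S\tr e)\tr(\delta*\p),\\
(\fP_{\tau,B}\mid S)\tr e[\tau]&=\fP_{\tau,B'}\mid(S\tr e), &
(Q\mid S)\tr e&=(Q\tr e)\mid S.
\end{align*}
Put $S\defeq\fP_{f,A}$, $Q\defeq\fP_{g,A[f]}$ and $R\defeq\fP_{h,A[f][g]}$.
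These equations and multiplicativity yield
\begin{align*}
\fP_{(fg)h,A}\tr\pil&=(\fP_{h,A[fg]}\mid\fP_{fg,A})\tr c_{A,f,g}[h]=R\mid(Q\mid S),\\
\fP_{(fg)h,A}\tr\pir&=\big((\fP_{gh,A[f]}\mid S)\tr c_{A[f],g,h}\big)\tr(\alpha^{-1}*\p)=((R\mid Q)\mid S)\tr(\alpha^{-1}*\p).
\end{align*}
The results agree by Lemma~\ref{lem:assoc}(d).
In the same way, the other two claims become
\[ \fP_{\sigma,A}\mid\fI=\fP_{\sigma,A}\tr(\lambda^{-1}*\p),\qquad
\fI\mid\fP_{\sigma,A}=\fP_{\sigma,A}\tr(\rho^{-1}*\p), \]
which is Lemma~\ref{lem:units}(e).
\end{proof}

\begin{theorem}[Functorial substitution is the weak pentagon]\label{thm:functorial}
A wild cwf with weak type pentagonators is cartesian and multiplicative.
Conversely, a multiplicative wild cwf whose category of contexts has pentagonators has weak type pentagonators.
\end{theorem}
\begin{proof}
Assume weak type pentagonators.
By Lemma~\ref{lem:key}(b), the equivalences $\vartheta$ identify $\fP_{\sigma,A}\post{-}$ with a transport map.
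So $\fP_{\sigma,A}$ is a pullback by Lemma~\ref{lem:pb}.
Now let $\p$ and $\q$ be those of $A[\sigma][\tau]$.
By Lemma~\ref{lem:key}(b) and \eqref{eq:thetaP},
\begin{align*}
\vartheta(\fP_{\tau,A[\sigma]}\mid\fP_{\sigma,A})
&=\q\tr\big(c_{A[\sigma],\tau,\p}^{-1}\cdot c_{A,\sigma,\tau\p}^{-1}\cdot A[\alpha]^{-1}\big)=\q\tr(\pir_{\sigma,\tau,\p})^{-1},\\
\vartheta(\fP_{\sigma\tau,A}\tr c_{A,\sigma,\tau})
&=\q\tr\big(c_{A,\sigma,\tau}[\p]^{-1}\cdot c_{A,\sigma\tau,\p}^{-1}\big)=\q\tr(\pil_{\sigma,\tau,\p})^{-1}.
\end{align*}
These terms are equal, and $\vartheta$ is an equivalence, so the cwf is multiplicative.

For the converse, fix $A$, $f$, $g$, $h$, and put $B\defeq A[f][g][h]:\Ty\,X$ and $D\defeq A[(fg)h]$.
Lemma~\ref{lem:squarescoh} and \eqref{eq:thetaP} give
\begin{equation}\label{eq:generic}
\q_B\tr\pil[\p_B]^{-1}=\q_B\tr\pir[\p_B]^{-1}.
\end{equation}
It remains to pass from the generic term to an arbitrary $b:\Tm\,B$.
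Let $m\defeq\ext{\id,b\tr u^{-1}}:\C(X,X.B)$, and for each $E:\Ty\,X$ let
\[ n_E\defeq c_{E,\p_B,m}^{-1}\cdot E[\pb]\cdot u_E\ :\ E[\p_B][m]=E. \]
Then $\q_B[m]\tr n_B=b$ by $\qb$.
For any $e:D=B$, naturality of the homotopy $n$ therefore gives
\[ b\tr e^{-1}=\q_B[m]\tr\big(e[\p_B][m]^{-1}\cdot n_D\big)=(\q_B\tr e[\p_B]^{-1})[m]\tr n_D. \]
By \eqref{eq:generic}, the right side is the same for $e\equiv\pil$ as for $e\equiv\pir$.
\end{proof}

\subsection{Split wild cwfs}

\begin{definition}[Split wild cwfs]\label{def:split}
A wild cwf is \emph{split} if it is cartesian and the following equality types are contractible:
\begin{enumerate}[(1)]
\item for $A:\Ty\,\Gamma$, the type $(\Gamma.A[\id],\p,\fP_{\id,A})=(\Gamma.A,\p,\fI_{\p_A})$ in $\CommSq(\id,\p_A)$;
\item for $\tau:\C(X,\Gamma)$, $\sigma:\C(\Gamma,\Delta)$ and $A:\Ty\,\Delta$, the type
\[ (X.A[\sigma\tau],\ \p,\ \fP_{\sigma\tau,A})=(X.A[\sigma][\tau],\ \p,\ \fP_{\tau,A[\sigma]}\mid\fP_{\sigma,A}) \]
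in $\CommSq(\sigma\tau,\p_A)$.
\end{enumerate}
\end{definition}

Being a pullback is a proposition, so for 2-coherent wild cwfs this is exactly~\cite[Definition 6.2.2]{Che25}.
We treat uniqueness and existence of these equalities separately.

\begin{lemma}[Loops at a substitution square]\label{lem:loops}
In any wild cwf, the loop space of $\CommSq(\sigma,\p_A)$ at $(\Gamma.A[\sigma],\p,\fP_{\sigma,A})$ is contractible if and only if $\Gamma.A[\sigma]$ is preunivalent.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:vartheta} and its proof, for every $Z$ we have equivalences
\[ \CommSq_{\sigma,\p_A}(Z)\ \simeq\ \textstyle\sum_{\tau:\C(Z,\Gamma)}\Tm(A[\sigma][\tau])\ \simeq\ \C(Z,\Gamma.A[\sigma]), \]
with composite $(\tau,\ell)\mapsto\ext{\tau,\vartheta(\ell)\tr c}$.
This sends $(\p,\fP_{\sigma,A})$ to $\ext{\p,\q}=\id$.
Sum over $Z$ and apply Lemma~\ref{lem:preuniv}.
\end{proof}

No triangle is needed for the identity law.
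The reason is the familiar principle that an idempotent equivalence is an identity, which Kraus~\cite{Kra21} uses to define identities in higher categories.

\begin{lemma}[The identity law is automatic]\label{lem:identity}
In a cartesian, multiplicative wild cwf, the type in Definition~\ref{def:split}(1) is inhabited.
\end{lemma}
\begin{proof}
Postcomposition with $\id$ is an equivalence.
Hence taking the top edge of a square is an equivalence
\[ \mathrm{top}:\CommSq_{\id,\p_A}(Z)\to\C(Z,\Gamma.A), \]
since its fiber over $m$ is $\sum_\tau(\id\,\tau=\p m)$.
So it suffices to prove
\begin{equation}\label{eq:idlaw}
(\Gamma.A[\id],\id^A)=(\Gamma.A,\id)\quad\text{in }\C/\Gamma.A.
\end{equation}
We have $\mathrm{top}(\fP_{\id,A}\sq m)=\id^A\,m$, and $\fP_{\id,A}$ is a pullback.
Thus postcomposition with $\id^A$ is an equivalence $\C/\Gamma.A[\id]\to\C/\Gamma.A$.
By multiplicativity, then $\lambda_{\id}$, then $\rho$,
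\begin{align*}
(\Gamma.A[\id][\id],\ \id^A\,\id^{A[\id]})&=(\Gamma.A[\id\,\id],\ (\id\,\id)^A)\\
&=(\Gamma.A[\id],\ \id^A)=(\Gamma.A[\id],\ \id^A\,\id).
\end{align*}
Cancelling $\id^A$ gives \eqref{eq:idlaw} with $A[\id]$ in place of $A$.
Transporting this statement along $u_A$ finishes the proof.
\end{proof}

We can now state the main result.

\begin{theorem}[Characterization of split comprehension]\label{thm:main}
Consider a wild cwf.
\begin{enumerate}[(i)]
\item If it has weak type pentagonators and all its extended contexts are preunivalent, then it is split and multiplicative.
\item If it is split, then all its extended contexts are preunivalent.
\item If its category of contexts has pentagonators, then the converse of (i) holds.
\end{enumerate}
\end{theorem}
\begin{proof}
For (i), the cwf is cartesian and multiplicative by Theorem~\ref{thm:functorial}.
Multiplicativity and Lemma~\ref{lem:identity} show that both types in Definition~\ref{def:split} are inhabited.
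Each is then equivalent to the loop space at its left endpoint, which is contractible by Lemma~\ref{lem:loops}.

For (ii), contractibility of the type in Definition~\ref{def:split}(1) implies that of the loop space at $\fP_{\id,A}$.
So $\Gamma.A[\id]$ is preunivalent by Lemma~\ref{lem:loops}, and it equals $\Gamma.A$.

Part (iii) follows from (ii) and Theorem~\ref{thm:functorial}.
\end{proof}

\begin{corollary}[Univalent and set-level cwfs]\label{cor:special}
A wild cwf with a univalent category of contexts is split as soon as it has weak type pentagonators.
Every wild cwf with a set-level category of contexts is split, whatever its presheaf of types.
\end{corollary}
\begin{proof}
In both cases all objects are preunivalent, so we only need weak type pentagonators in the second case.
For $A:\Ty\,\Gamma$ we have equivalences $\Tm\,A\simeq\Tm(A[\id])\simeq L_{\p_A}(\id)$.
So, up to fiberwise equivalence, the family $\Tm$ factors through the map $A\mapsto(\Gamma.A,\p_A)$ into $\C/\Gamma$.
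As $\C/\Gamma$ is a set, parallel equalities of types induce the same transport of terms.
\end{proof}

\section{From Comprehension Structures to Wild Cwfs}\label{sec:converse}

\subsection{Reconstructing terms}

As in the classical case~\cite{Hof97,ALV18}, terms will be sections of display maps.
What has to be shown is that the laws of a cwf, and their coherators, follow without truncation.
We take terms to be valued in a universe containing the hom-types of $\C$.

\begin{proposition}[Realization]\label{prop:realize}
Let $\C$ be a 2-coherent wild category with a terminal object, a wild presheaf $\Ty$ and a comprehension structure.
Then $\Tm\,A\defeq L_A(\id)$ extends to a cwf structure with coherators for context extension, whose display structure is the given one.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:pb}, the maps
\[ \theta:\Tm(A[\sigma])\to L_A(\sigma),\qquad\theta(a)\defeq(\fP_{\sigma,A}\post a)\tr\rho_\sigma \]
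are equivalences.
They satisfy $\theta(a\tr A[\delta])=\theta(a)\tr\delta$.
Define $a[\sigma]$, $\q$, $\ext{\sigma,a}$ and $\pb$ by requiring
\[ \theta(a[\sigma])=(a\pre\sigma)\tr\lambda_\sigma,\qquad
\theta(\q)=1_\p,\qquad
(\ext{\sigma,a},\pb^{-1})=\theta(a). \]

We first prove, for $b:\Tm(A[\sigma][\tau])$ and $a:\Tm(A[\sigma])$, that
\begin{align}
\theta(b\tr c^{-1})&=\fP_{\sigma,A}\post\theta(b),\label{eq:K0}\\
\theta(a[\tau]\tr c^{-1})&=\theta(a)\pre\tau.\label{eq:K}
\end{align}
For an equality $e$ of types, induction on $e$ gives
\begin{equation}\label{eq:N}
S\post(b\tr e^{-1})=(S\tr e)\post b.
\end{equation}
By \eqref{eq:N}, multiplicativity and \eqref{eq:kelly}, the left side of \eqref{eq:K0} is
\[ \big((\fP_{\tau,A[\sigma]}\mid\fP_{\sigma,A})\post b\big)\tr\big(\alpha\cdot(\sigma*\rho_\tau)\big). \]
This is the right side, by Lemma~\ref{lem:assoc}(c) and \eqref{eq:transp}.
Next, \eqref{eq:K0}, Lemma~\ref{lem:assoc}(b) and the triangle give
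\begin{align*}
\theta(a[\tau]\tr c^{-1})&=\fP_{\sigma,A}\post((a\pre\tau)\tr\lambda_\tau)\\
&=((\fP_{\sigma,A}\post a)\pre\tau)\tr\big(\alpha\cdot(\sigma*\lambda_\tau)\big)
=((\fP_{\sigma,A}\post a)\pre\tau)\tr(\rho_\sigma*\tau),
\end{align*}
which proves \eqref{eq:K}.

We check the three laws between terms after applying $\theta$.
For $u^{\mathsf t}$, by \eqref{eq:N} and unitality,
\[ \theta(a[\id])=(a\pre\id)\tr\lambda_{\id},\qquad\theta(a\tr u^{-1})=(\fI\post a)\tr\rho_{\id}. \]
Both equal $a$, by $\lambda_{\id}=\rho_{\id}$ and Lemma~\ref{lem:units}(a),(d).
For $c^{\mathsf t}$, by \eqref{eq:K}, \eqref{eq:kelly} and Lemma~\ref{lem:assoc}(a),
\[ \theta(a[\sigma][\tau]\tr c^{-1})=((a\pre\sigma)\pre\tau)\tr(\lambda_\sigma*\tau)
=(a\pre(\sigma\tau))\tr\lambda_{\sigma\tau}=\theta(a[\sigma\tau]). \]
For $\qb$, write $\theta(a)=(m,\gamma)$.
We need $\q[m]\tr c^{-1}=a\tr A[\gamma]$, and \eqref{eq:K} with Lemma~\ref{lem:units}(b) gives
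\[ \theta(\q[m]\tr c^{-1})=1_\p\pre m=\overline m=\theta(a)\tr\gamma=\theta(a\tr A[\gamma]). \]

The remaining laws come with their coherators.
The equality of lifts $\theta(\q)=1_\p$ consists of $\eta:\ext{\p,\q}=\id$ and a proof of $\pb^{-1}\cdot(\p*\eta)=\rho^{-1}$.
The inverse of \eqref{eq:K} consists of $\nu$ and a proof of $(\pb^{-1}*\tau)\cdot\alpha\cdot(\p*\nu)=\pb^{-1}$.
These rearrange to \eqref{eq:extcoh}.

Finally, the substitution square of the resulting cwf at $\sigma$ and $A$ is $\theta(\q\tr c^{-1})$.
By \eqref{eq:K0} and Lemma~\ref{lem:units}(c), it equals $\fP_{\sigma,A}\post1_\p=\fP_{\sigma,A}$.
\end{proof}

\begin{theorem}[2-coherent cwfs and comprehension structures]\label{thm:corr}
Let $\C$ be a 2-coherent wild category with a terminal object, and $\Ty$ a wild presheaf with type triangulators and pentagonators.
\begin{enumerate}[(i)]
\item A display structure on $(\C,\Ty)$ comes from a 2-coherent cwf structure if and only if it is cartesian, multiplicative and unital.
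\item A 2-coherent cwf is recovered from its comprehension structure by Proposition~\ref{prop:realize}, up to equivalences $\iota:L_A(\id)\simeq\Tm\,A$ that preserve substitution, generic terms and extended substitutions.
\item If the hom-types of $\C$ are sets and the universe of terms is univalent, then the types of 2-coherent cwf structures and of comprehension structures on $(\C,\Ty)$ are equivalent.
\end{enumerate}
\end{theorem}
\begin{proof}
For (i), given Theorem~\ref{thm:functorial} and Proposition~\ref{prop:realize}, we need only show that a 2-coherent cwf is unital.
By $u^{\mathsf t}$ and the right triangulator,
\begin{equation}\label{eq:theta1}
\vartheta(1_\p)=\q\tr\big(u^{-1}\cdot c_{A,\p,\id}^{-1}\cdot A[\rho]\big)=\q.
\end{equation}
Hence $\vartheta(\fI_\p)=\q\tr A[\lambda]^{-1}$.
By \eqref{eq:thetaP} and the left triangulator, this is also $\vartheta(\fP_{\id,A}\tr u_A)$.

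For (ii), put $\iota(s)\defeq\vartheta(s)\tr u$.
For $s:L_{A[\sigma]}(\id)$, Lemma~\ref{lem:key}(b) and the right triangulator give
\[ \vartheta(\theta(s))=\vartheta(s)\tr\big(c_{A,\sigma,\id}^{-1}\cdot A[\rho]\big)=\iota(s). \]
Thus $\theta(s)=(\ext{\sigma,\iota(s)},\pb^{-1})$ by Lemma~\ref{lem:vartheta}, so extended substitutions are preserved.
Generic terms are preserved by \eqref{eq:theta1}.
For $s:L_A(\id)$, Lemma~\ref{lem:key}(a) and the left triangulator give
\[ \iota(s[\sigma])=\vartheta((s\pre\sigma)\tr\lambda)=\vartheta(s)[\sigma]\tr\big(c_{A,\id,\sigma}^{-1}\cdot A[\lambda]\big)=\iota(s)[\sigma]. \]

In (iii), lifts and terms form sets, so the laws of both kinds of structure are propositions.
One round trip is then the identity by Proposition~\ref{prop:realize}, and the other by (ii) and univalence.
\end{proof}

\subsection{Univalent categories with pullbacks}

In a univalent 2-coherent wild category, the pullbacks on a given cospan form a proposition~\cite[Proposition 3.3.3]{Che25}.
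We use this to construct the presheaf of types as well.
For univalent 1-categories, the corresponding comprehension categories appear in~\cite{Wei25}.

\begin{theorem}[Models from display maps]\label{thm:display}
Let $\C$ be a univalent 2-coherent wild category with a terminal object.
Let $F$ be a propositional predicate on morphisms, such that every cospan $(\sigma,y)$ with $F(y)$ has a pullback $S:L_y(\sigma x)$ with $F(x)$.
Then $\C$ carries a split 2-coherent cwf whose types in context $\Gamma$ are the elements $(X,x):\C/\Gamma$ with $F(x)$, whose terms are sections, and in which substitution is pullback.
\end{theorem}
\begin{proof}
For $A\equiv(X,x)$, put $\Gamma.A\defeq X$ and $\p_A\defeq x$.
Let $K(\sigma,A)$ be the type of pairs of $B:\Ty\,\Gamma$ and a pullback $S:L_A(\sigma\p_B)$.
This is an inhabited subtype of a proposition, so it is contractible.
Call its center $(A[\sigma],\fP_{\sigma,A})$.

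By Lemmas~\ref{lem:pb}, \ref{lem:assoc}(c) and~\ref{lem:units}(d), pastings of pullbacks and identity squares are pullbacks.
So
\[ (A[\sigma][\tau],\ \fP_{\tau,A[\sigma]}\mid\fP_{\sigma,A}):K(\sigma\tau,A)
\qquad\text{and}\qquad (A,\fI_{\p_A}):K(\id,A). \]
The equalities from the centers to these points provide $c$ and $u$, together with multiplicativity and unitality.

Suppose that $e,e':A[\sigma]=B$ satisfy $\fP_{\sigma,A}\tr e=\fP_{\sigma,A}\tr e'$.
Then they lift to parallel equalities in the contractible type $K(\sigma,A)$, so $e=e'$.
Lemma~\ref{lem:squarescoh} therefore yields type pentagonators and triangulators.
Proposition~\ref{prop:realize} now gives a 2-coherent cwf, which is split by Corollary~\ref{cor:special}.
\end{proof}

\subsection{The container model}\label{sec:containers}

Let $\V$ be a univalent universe closed under pushouts and truncations, or its subuniverse of $n$-types for some $n\ge0$.
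In the second case, pushouts in $\V$ are $n$-truncated pushouts.

\begin{definition}[Containers, after~\cite{AAG05}]
A \emph{container} $Y$ consists of \emph{shapes} $S_Y:\V$ and \emph{positions} $P_Y:S_Y\to\V$.
For $Z:\V$, let $\sem YZ\defeq\sum_{s:S_Y}(P_Y\,s\to Z)$, on which functions $k:Z\to Z'$ act by postcomposition $k_*$.
Morphisms from $X$ to $Y$ are elements of $\prod_{x:S_X}\sem Y(P_X\,x)$.
A morphism $g$ acts by $\sem g(s,k)\defeq k_*(g\,s)$.
Composition is $(gf)\,x\defeq\sem g(f\,x)$, and the identity is $x\mapsto(x,\id)$.
\end{definition}

In the model of Altenkirch and Kaposi~\cite{AK21}, contexts are containers of sets, and a type over $\Gamma$ is a set-indexed family of objects of the category of elements of $\sem\Gamma$.
Such a family is precisely a container with a morphism to $\Gamma$.
Terms correspond to sections of this morphism, and substitution takes pullbacks of shapes and pushouts of positions.
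With the canonical comparison isomorphisms as functor laws, this is the case $n=0$ of the following result.

\begin{corollary}[The container model is split 2-coherent]
Containers in $\V$ form a split 2-coherent wild cwf whose types over $\Gamma$ are all morphisms into $\Gamma$.
\end{corollary}
\begin{proof}
We check the hypotheses of Theorem~\ref{thm:display}.
The category laws hold definitionally, so the category is 2-coherent.
The container with one shape and no positions is terminal.

By univalence of $\V$, the map $\idd$ identifies equalities of containers with the morphisms whose shape map and position maps are all equivalences.
In particular such morphisms are biinvertible.
Conversely, a biinvertible morphism has a two-sided inverse.
Its shape map is then an equivalence, and so are its position maps, by the two-out-of-six property.
Hence the category is univalent.

Given morphisms $f_i:Y_i\to Y_0$ for $i=1,2$, let
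\[ G\,Z\defeq\textstyle\sum_{y_1:\sem{Y_1}Z}\sum_{y_2:\sem{Y_2}Z}\big(\sem{f_1}y_1=\sem{f_2}y_2\big), \]
with the induced action $k_*$ of functions.
By function extensionality, squares on $(f_1,f_2)$ with source $Y$ correspond to elements $\xi:\prod_{s:S_Y}G(P_Y\,s)$.
Since $\alpha$ is trivial, precomposition with $m$ takes $\xi$ to $x\mapsto k_*(\xi\,s)$, where $(s,k)\defeq m\,x$.
So $\xi$ is a pullback provided that $(s,k)\mapsto k_*(\xi\,s)$ is an equivalence $\sem YZ\to G\,Z$ for all $Z:\V$.

Let $h_i$ be the shape map of $f_i$.
By the characterization of equality in $\Sigma$-types, an element of $G\,Z$ amounts to a triple $(s_1,s_2,e:h_1s_1=h_2s_2)$ and a cocone with vertex $Z$ on the span
\[ P_{Y_1}s_1\longleftarrow P_{Y_0}(h_1s_1)\longrightarrow P_{Y_2}s_2. \]
Here the legs are the position maps, the right one preceded by transport along $e$, and $k_*$ acts by postcomposing cocones.
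Let the shapes of $Y$ be these triples, its positions the pushouts of these spans, and $\xi$ the universal cocones.
The required equivalence is then the universal property of the pushout.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\subsection{A wild cwf without pullbacks}

By Theorem~\ref{thm:functorial}, the type pentagon alone makes the substitution squares pullbacks.
One might hope that in its absence some other square could take their place.

\begin{theorem}[The type pentagon cannot be omitted]\label{thm:nopb}
There is a wild cwf on a univalent 1-category that satisfies every condition for 2-coherence except the type pentagon, and in which some cospan $(\sigma,\p_A)$ has no pullback.
\end{theorem}

Thus a set of Chen's seven conditions guarantees pullbacks of display maps if and only if it contains the type pentagon.
The construction uses two objects that are not isomorphic, but become so in every context that has a term.

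Let $M$ be the monoid of words on two letters.
A left $M$-set $X$ is \emph{free} if the action $M\times N\to X$ is bijective for some subset $N$ of \emph{generators}.
The generators are then exactly the elements outside the images of the two letters, so freeness is a proposition.
The $M$-sets $1$ and $2$ carry the trivial action, and products carry the diagonal action.

\begin{lemma}[Doubling over a free base]\label{lem:double}
If $X$ is free and merely inhabited, then $X\times M$ is free on infinitely many generators, and there is a specified isomorphism $X\times M\cong X\times(2\times M)$ over $X$.
\end{lemma}
\begin{proof}
Removing the longest common prefix shows that $M\times M$ is free on the set $B$ of pairs of words with no common nonempty prefix.
For each word $w$, the set $B_w\defeq\{w'\mid(w,w')\in B\}$ is an infinite decidable subset of $M$.
The first claim follows, as $X\times M\cong(M\times M)\times N$.

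Enumerating the sets $B_w$ gives bijections $B_w\simeq2\times B_w$.
These extend freely to an isomorphism $M\times M\cong M\times(2\times M)$ over the first projection.
Pull it back along the equivariant map $X\to M$ that sends every generator to the empty word.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nopb}]
Let $\D$ be the 2-coherent cwf that Theorem~\ref{thm:display} assigns to the category of $M$-sets, with all maps as types.
Write $Y_\Gamma$ for the $\D$-type $\Gamma\times Y\to\Gamma$.

\emph{Contexts.}
Call an $M$-set \emph{small} if it has one or two elements and trivial action, and \emph{large} if it is free and merely has two distinct generators.
Free $M$-sets have no fixed points.
So the two classes are disjoint, and there is no map from a small $M$-set to a large one.
Let $\C$ be the full subcategory on the small and the large $M$-sets.
It is univalent and has a terminal object.

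\emph{Types.}
We define $\Ty\,\Gamma$ together with a map $A\mapsto|A|$ to $\D$-types over $\Gamma$.
For large $\Gamma$, let $\Ty\,\Gamma$ be the subtype of $\D$-types merely equal to $M_\Gamma$, with $|A|\defeq A$.
For small $\Gamma$, let $\Ty\,\Gamma$ have a single element $\star$, and put
\[ |\star|\defeq(2\times M)_\Gamma\ \text{ if $\Gamma$ has one element},\qquad
|\star|\defeq M_\Gamma\ \text{ if $\Gamma$ has two}. \]
In every case $\Gamma.|A|$ is large.
For $\sigma:\C(\Gamma,\Delta)$ with $\Gamma$ large and $\Delta$ small, Lemma~\ref{lem:double} and univalence provide a specified equality
\[ v_\sigma:|\star|[\sigma]=M_\Gamma. \]
We may therefore define $A[\sigma]$ to be $|A|[\sigma]$ if the source of $\sigma$ is large, and $\star$ if it is small.
Let $u$ be that of $\D$ in large contexts, and $\refl$ in small ones.
For $\tau:\C(X,\Gamma)$ and $\sigma:\C(\Gamma,\Delta)$, let
\[ c_{A,\sigma,\tau}\defeq\begin{cases}
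\refl&\text{if $X$ is small},\\
c^{\D}_{|A|,\sigma,\tau}&\text{if $X$ and $\Gamma$ are large},\\
v_{\sigma\tau}\cdot v_\tau^{-1}&\text{if $X$ is large and $\Gamma$, hence also $\Delta$, is small}.
\end{cases} \]

\emph{Terms and extension.}
Let $\Tm\,A$, $\Gamma.A$, $\p_A$ and $\q_A$ be those of $|A|$ in $\D$.
A small context has no terms, since a term would map it to a large one.
Consequently, in any operation or law involving a term, the context of that term and every context mapping to it are large.
In particular, the laws $c^{\mathsf t}$, $\qb$ and $\nu$ involve only the second case of the definition of $c$.
So $a[\sigma]$, $\ext{\sigma,a}$ and all six laws are inherited from $\D$.

\emph{Coherences.}
Since hom-types are sets, $\C$ is 2-coherent and \eqref{eq:extcoh} holds.
Consider the type triangulators at $\sigma:\C(\Gamma,\Delta)$.
Both are trivial when $\Gamma$ is small.
When $\Gamma$ is large they are inherited from $\D$, except for the left one with $\Delta$ small.
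That one reads $v_{\id\,\sigma}\cdot v_\sigma^{-1}=A[\lambda_\sigma]$, and holds by naturality of the homotopy $v$.

\emph{The missing pullback.}
Take a point $\sigma:1\to2$ and the display map $\p_\star:2\times M\to2$.
Squares on this cospan with source $Z$ are just equivariant maps $Z\to M$.
Suppose that $f:P\to M$ is a pullback in $\C$.
The universal property at the large context $2\times M$ says that $f\times f:P\times P\to M\times M$ is bijective.
So $f$ is an isomorphism.
But $M$ is neither small nor large.
\end{proof}

\subsection{Wild cwfs that do not split}

\begin{example}[Trivial cwfs]\label{ex:trivial}
Let $\C$ be a 2-coherent wild category with a terminal object.
Take $\Ty$ and $\Tm$ to be constantly the unit type, and put
\[ \Gamma.A\defeq\Gamma,\quad\p\defeq\id,\quad\ext{\sigma,a}\defeq\sigma,\quad\pb\defeq\lambda,\quad\eta\defeq\refl,\quad\nu\defeq\refl. \]
The equations \eqref{eq:extcoh} are instances of \eqref{eq:kelly}, so this is a 2-coherent wild cwf.
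By Theorem~\ref{thm:main}, it is split if and only if every object of $\C$ is preunivalent.
\end{example}

\begin{proposition}[Unconditional splitting is UIP]\label{prop:uip}
All 2-coherent wild cwfs are split if and only if all types are sets.
\end{proposition}
\begin{proof}
One direction is Corollary~\ref{cor:special}.
For the other, let $t:T$, and consider the wild category with objects $T$ whose hom-types are all the unit type.
The object $t$ is terminal.
If the trivial cwf is split, then $t$ is preunivalent, so $t'=t$ is a proposition for every $t'$.
\end{proof}

The categories just used are equivalent to the terminal category, whose trivial cwf is split.
In general, however, the obstruction survives passage to an equivalent model.

\begin{theorem}[Splitting fails up to equivalence]\label{thm:sphere}
In the simplicial model of homotopy type theory~\cite{KL21}, there is a 2-coherent wild cwf $\C$ with an extended context $Y$ such that $\C(Y,Y)$ is not equivalent to the endomorphism type of any extended context in any split wild cwf.
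\end{theorem}
\begin{proof}
For an odd prime $p$, the $p$-localization of an odd-dimensional sphere is an $A_{p-1}$-space~\cite{Ada61,Sta63}.
So the $5$-local sphere $H\defeq S^5_{(5)}$ is an $A_4$-space.
This provides a unital multiplication, an associating homotopy that is constant when an argument is the unit, and a filler for the pentagon.
Passing to singular complexes, we obtain a 2-coherent wild category with one object $Y$ and $\C(Y,Y)\simeq H$.
Adjoin a terminal object $\top$ with $\C(\top,Y)$ empty.
The result is still 2-coherent, since every chain of morphisms either ends at $\top$ or lies in $H$.
Give it the trivial cwf structure, so that $Y$ is an extended context.

Suppose that $Y'$ is an extended context of a split wild cwf $\C'$, with $\C'(Y',Y')\simeq H$.
By Theorem~\ref{thm:main}(ii), $\idd$ embeds the inhabited type $Y'=Y'$ into a connected type, so it is an equivalence.
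Hence $H\simeq\Omega B$ for a simply connected space $B$.

This is excluded by a classical argument.
The Gysin sequence gives $H^*(B;\mathbb F_5)\cong\mathbb F_5[x]$ with $x$ in degree $6$.
The Steenrod power $P^1x$ has degree $14$, so it vanishes.
But the Adem relations give $(P^1)^3x=3!\,P^3x=3!\,x^5\neq0$.
\end{proof}

Homotopy type theory therefore cannot prove that every 2-coherent wild cwf is equivalent to a split one, for any notion of equivalence that preserves hom-types and context extension.

\subsection{What comprehension forgets}

Theorem~\ref{thm:corr}(ii) recovers all the operations of a 2-coherent cwf.
The witnesses of its laws cannot be recovered in general, so the hypothesis on hom-types in Theorem~\ref{thm:corr}(iii) cannot be dropped.

\begin{nonexample}[Two cwfs with the same comprehension]
Put $T^0\defeq1$ and $T^{n+1}\defeq T^n\times S^1$.
Let $\C$ have the natural numbers as objects, and functions $T^m\to T^n$ as morphisms from $m$ to $n$.
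Let each context $n$ have a single type, with terms $T^n\to S^1$ and extension $n+1$.
All laws hold by $\refl$, and we get a 2-coherent cwf.

Form a second one by replacing $u^{\mathsf t}$, in context $0$ only, with the nontrivial element of $\prod_{x:S^1}(x=x)$ from~\cite[Lemma 6.4.2]{UF13}.
No condition for 2-coherence mentions $u^{\mathsf t}$.
The construction of the comprehension structure uses it only in \eqref{eq:theta1}, at generic terms, and these never lie in context $0$.
So the two cwfs have the same comprehension structure.
They are not equal, since $c^{\mathsf t}_{a,\id,\id}\cdot u^{\mathsf t}_{a[\id]}=\refl$ holds for all $a$ in the first but not in the second.
\end{nonexample}

\section{Discussion}

Split comprehension separates into two independent requirements.
Over a category with pentagonators, substitution is a functorial choice of pullbacks exactly when terms cannot distinguish the two sides of the type pentagon.
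The resulting identifications of pullbacks are unique exactly when extended contexts are preunivalent, which is a condition on the type of objects and is not implied by 2-coherence.
In our proofs, the triangles enter only when terms are reconstructed from comprehension.

We have dealt only with the structural rules.
Type formers are not treated, and neither is the problem of interpreting the set-level syntax in a universe.
Nor do we settle Chen's expectation~\cite[\S7]{Che25} that Rezk completion splits the 2-coherent cwfs with hom-sets and 1-types of types.
Theorem~\ref{thm:sphere} is compatible with it, and shows that it cannot extend to arbitrary hom-types.
It would be interesting to know the least truncation level of hom-types at which splitting up to equivalence fails.

\end{document}
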